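\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fz}{\mathfrak{z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
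\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\title{Poisson homeomorphisms, symplectic leaves,\\ and formal neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardona and Gironella proved that Poisson homeomorphisms carry symplectic leaves to symplectic leaves by local symplectic homeomorphisms. We strengthen this both along and across the leaves. First, the map induced on any leaf is a global symplectic homeomorphism, and a compact leaf is symplectomorphic to its image. Second, the formal transverse Poisson structure, and with it the isotropy Lie algebra, is preserved at every point. Third, the whole formal neighborhood of each relatively compact part of a leaf is preserved, provided that a twisted first cohomology group of the leaf vanishes. This covers all regular leaves, all leaves with reductive or nilpotent isotropy, and all leaves with finite fundamental group. Finally, an example shows that ``formal'' cannot be replaced by ``smooth'' in the last two statements.
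\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\paragraph{Poisson homeomorphisms.}
By the Eliashberg--Gromov theorem, a diffeomorphism that is a $C^0$-limit of symplectomorphisms is symplectic. Joksimovi\'c \cite{Jo} extended this to Poisson manifolds, introduced Poisson homeomorphisms, and asked how much Poisson geometry they retain. Cardona and Gironella \cite{CG} then began a systematic study of these maps. We use their definition, which is modeled on that of Buhovsky and Opshtein \cite{BO}.

A homeomorphism $\varphi\colon(M,\Pi)\to(M',\Pi')$ is a \emph{(global) Poisson homeomorphism} if it is the limit, uniformly on compact sets, of Poisson open embeddings $U_i\to M'$, where $U_1\subset U_2\subset\cdots$ are open sets exhausting $M$. It is a \emph{local Poisson homeomorphism} if each point has a neighborhood $U$ such that $\varphi\colon U\to\varphi(U)$ is a Poisson homeomorphism. For non-degenerate structures one speaks of global and local \emph{symplectic homeomorphisms}.

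\paragraph{Scope of this work.}
The first main theorem of \cite{CG} (Theorem 1.1 there) says that a local Poisson homeomorphism sends each symplectic leaf onto a symplectic leaf by a local symplectic homeomorphism. To our knowledge, this is the strongest result available on the leafwise behavior of these maps. Its conclusion is local even if $\varphi$ is global, and it does not describe the Poisson structure in the transverse directions. We address both points.

\medskip
\noindent\emph{Conventions:} Leaves carry their manifold topology and need not be embedded. A \emph{domain} is a compact connected submanifold of codimension zero, with possibly empty boundary. Convergence of sections, forms and connections is in the $C^\infty$ topology unless stated otherwise.

\paragraph{I. Global behavior on the leaves.}
The following question is recorded in \cite[Question 1]{Jo}.

\begin{question}[M\u{a}rcu\c{t}]
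Is the restriction of a Poisson homeomorphism to a symplectic leaf a symplectic homeomorphism onto a symplectic leaf?
\end{question}

Cardona and Gironella note, after their Theorems 1.1 and 3.15, that their method does not reach the global form of this statement. We prove it for all leaves.

\begin{theorem}\label{thm:global}
Let $\varphi\colon(M,\Pi)\to(M',\Pi')$ be a Poisson homeomorphism and $L$ a symplectic leaf. Then $\varphi|_L\colon L\to\varphi(L)$ is a global symplectic homeomorphism. If $L$ is compact, $\varphi|_L$ is a uniform limit of symplectomorphisms $L\to\varphi(L)$. In particular, these two leaves are then symplectomorphic.
\end{theorem}

As in \cite{CG}, we project the approximating maps onto the limit leaf. Outside a splitting chart, this projection is no longer symplectic. We show that the error is exact and $C^\infty$-small, although the maps converge only in $C^0$, and remove it by Moser's method. For non-compact leaves the approximating maps are defined on an exhaustion, as in the definition above, and we do not claim that the two leaves are symplectomorphic.

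\paragraph{II. The transverse Poisson structure.}
Across the leaves, derivatives of all orders survive the passage to the $C^0$-limit.

\begin{theorem}\label{thm:transverse}
Let $\varphi$ be a local Poisson homeomorphism and $x\in M$. The transverse Poisson structures at $x$ and $\varphi(x)$ are formally isomorphic. Hence so are the Taylor series of $\Pi$ at $x$ and of $\Pi'$ at $\varphi(x)$, and the isotropy Lie algebras at these points are isomorphic.
\end{theorem}

This cannot be read off from the symplectic foliation as a topological object. For instance, take $\Pi=\partial_h\wedge(u\partial_u+\lambda v\partial_v)$ on $\R^3\times(0,\infty)$. The homeomorphism $(h,u,v,\lambda)\mapsto(h,u,v|v|,2\lambda)$ maps leaves to leaves by smooth symplectomorphisms, but it changes the isotropy Lie algebra of $(0,0,0,1)$.

\paragraph{III. Formal neighborhoods of leaves.}
One would like to combine the two theorems. Let $U\subset L$ be open. We say that a symplectic open embedding $\psi\colon U\to\varphi(L)$ \emph{extends formally} if it extends to a diffeomorphism $\Psi$ between tubular neighborhoods of $U$ and $\psi(U)$ such that $\Psi_*\Pi-\Pi'$ vanishes to infinite order along $\psi(U)$. (For non-embedded leaves, the neighborhoods are taken in the normal bundle, see Section~\ref{ss:coupling}.)

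For a real Lie algebra $\fg$ with radical $\fr$, put
\begin{equation}\label{eq:g0}
\fr_0=\{\xi\in\fr\mid \ad_\xi\text{ has only real eigenvalues on }\fg\},\qquad \fg_0=[\fg,\fg]+\fr_0 .
\end{equation}
As $\fg$ runs through the isotropy Lie algebras along $L$, the spaces $\fg/\fg_0$ form a local system $\cE_L$ with finite monodromy (Section~\ref{ss:algebra}).

\begin{theorem}\label{thm:formal}
Let $\varphi$ be a Poisson homeomorphism and $L$ a symplectic leaf with $H^1(L;\cE_L)=0$. Let $U\subset L$ be open and relatively compact. Then every symplectic open embedding $U\to\varphi(L)$ homotopic to $\varphi|_U$ extends formally.
\end{theorem}

The local system is zero if the isotropy Lie algebra is nilpotent, reductive or perfect, or more generally if $\fr_0=\fr$. This includes every leaf of a regular or $b$-Poisson manifold. The hypothesis also holds, for any isotropy, if $\pi_1(L)$ is finite. Together with Theorem~\ref{thm:global}, we obtain:

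\begin{corollary}
If $H^1(L;\cE_L)=0$, then $\varphi|_L$ is a $C^0$-limit of symplectic embeddings that extend formally. If moreover $L$ is compact, the formal Poisson neighborhoods of $L$ and $\varphi(L)$ are isomorphic, and hence so are the transitive Lie algebroids $T^*M|_L$ and $T^*M'|_{\varphi(L)}$.
\end{corollary}

The proof rests on Vorobjev's description of a Poisson structure near a leaf \cite{Vo}. We split his data into an outer holonomy and a central cohomology class, following Mackenzie's treatment of transitive Lie algebroids \cite{Mac}. See \cite{FLG} for a related classification of formal singular foliations, and \cite{Mar} for formal equivalence under the vanishing of Lie algebroid cohomology. The new point is that $L$ and $\varphi(L)$ each give a degeneration of the data of the other, and that such a mutual degeneration forces an isomorphism. For finite-dimensional algebras this last principle is classical.

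We have not been able to remove the cohomological hypothesis. Remark~\ref{rem:Mautner} shows where our argument needs it.

\begin{question}
Does Theorem~\ref{thm:formal} hold when $H^1(L;\cE_L)\neq0$?
\end{question}

\paragraph{IV. Non-rigidity of germs.}
In Theorems~\ref{thm:transverse} and~\ref{thm:formal}, formal equivalence cannot be improved to equivalence of germs.

\begin{theorem}\label{thm:sharp}
On $M=S^2\times T^2$ there are Poisson structures $\Pi_1,\Pi_2$, a point $x$, and a homeomorphism $\varphi$ which is a uniform limit of diffeomorphisms preserving both structures, such that:
\begin{enumerate}
\item no germ of $C^1$-diffeomorphism preserving $\Pi_1$ sends $x$ to $\varphi(x)$;
\item the leaves of $\Pi_2$ are the spheres $S^2\times\{*\}$, and no germ of $C^1$-diffeomorphism along the leaf $L$ through $x$ preserves $\Pi_2$ and sends $L$ to $\varphi(L)$.
\end{enumerate}
\end{theorem}

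In particular, the maps approximating $\varphi$ cannot in general be chosen to send $L$ to $\varphi(L)$.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prel} collects the background. Theorem~\ref{thm:global} is proved in Section~\ref{sec:global}. Section~\ref{sec:couplings} introduces couplings and their degenerations, and proves Theorem~\ref{thm:transverse}. Sections~\ref{sec:formal} and~\ref{sec:example} contain the proofs of Theorems~\ref{thm:formal} and~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:prel}

This section fixes notation and states the known results that we use. For general Poisson geometry, see \cite{CFM}.

\subsection{Poisson homeomorphisms}

\begin{lemma}[{\cite[Lemma 3.3 and Theorem 1.1]{CG}}]
The inverse of a Poisson homeomorphism $\varphi$ is a Poisson homeomorphism, and $\varphi$ maps each symplectic leaf homeomorphically onto a symplectic leaf.
\end{lemma}

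This is stated in \cite{CG} for $M=M'$, which plays no role in the proofs. We write $L'=\varphi(L)$ throughout, and primes denote objects attached to $L'$.

We often use the following consequence of de Rham's theorem and the open mapping theorem. On a domain, with coefficients in a flat vector bundle, the cohomology is finite-dimensional, the class of a closed form depends continuously on the form, and exact forms tending to zero have primitives tending to zero.

\subsection{Poisson structures near a leaf}\label{ss:coupling}

Our signs are $X_f=\{f,\cdot\}$ and $\omega(X_f,X_g)=-\{f,g\}$ on the leaves. The exponential map of a metric gives a local diffeomorphism $e\colon E\to M$ from a neighborhood $E$ of the zero section in the normal bundle of $L$, extending the inclusion of $L$. We pull $\Pi$ back to $E$, and denote the projection by $p\colon E\to L$.

After shrinking $E$, the image under $\Pi^\sharp$ of the annihilator of $\ker dp$ is a complement of $\ker dp$. We call it the \textbf{horizontal distribution}. Let $\Omega$ be the $2$-form on $E$ that has kernel $\ker dp$ and equals the leafwise symplectic form on horizontal vectors. Given coordinates on $L$, let $Y_j$ be the horizontal lifts of the coordinate vector fields, and let $(\Omega^{jl})$ be the inverse of the matrix $\Omega_{jl}=\Omega(Y_j,Y_l)$. By \cite[Theorem 2.1 and Proposition 3.1]{Vo},
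\begin{equation}\label{eq:split}
\Pi=\tfrac12\sum_{j,l}\Omega^{jl}\,Y_j\wedge Y_l+\Pi^{\mathrm v},
\end{equation}
where $\Pi^{\mathrm v}$ is a vertical Poisson structure vanishing along $L$, the $Y_j$ preserve $\Pi^{\mathrm v}$ and are tangent to $L$, and
\begin{equation}\label{eq:structure}
[Y_j,Y_l]=\{\Omega_{jl},\cdot\}^{\mathrm v},\qquad Y_j\Omega_{lm}+Y_l\Omega_{mj}+Y_m\Omega_{jl}=0 .
\end{equation}
On each fiber, $\Pi^{\mathrm v}$ is the transverse Poisson structure. The same construction applies to any smooth retraction $p$ of a neighborhood of $L$ onto $L$.

We also need Vorobjev's equivalence criterion \cite[Theorem 3.1]{Vo}. Let $a=\sum a_j\,dx^j$ be a $1$-form on $E$ that annihilates $\ker dp$ and vanishes at the points of $L$. Keep $\Pi^{\mathrm v}$, and replace $Y_j$ and $\Omega_{jl}$ by
\begin{equation}\label{eq:gauge}
Y_j+\{a_j,\cdot\}^{\mathrm v}\qquad\text{and}\qquad\Omega_{jl}+Y_ja_l-Y_la_j+\{a_j,a_l\}^{\mathrm v}.
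\end{equation}
Then \eqref{eq:split} defines a Poisson structure $\Pi^a$ near $L$, which is isomorphic to $\Pi$ near $L$ by a diffeomorphism fixing $L$ pointwise. Indeed, $\Pi^a$ is obtained by adding $da$ to the leafwise symplectic forms, and the Moser vector field of the path $\Pi^{ta}$ vanishes along $L$.

\subsection{Definable groups and towers}

``Definable'' will mean definable in the Pfaffian closure of the real field. By Speissegger's theorem \cite{Sp}, this structure is o-minimal and has the following property. Suppose that $U\subset\R^n$ is definable, open and connected, and that $u\in C^1(U)$ satisfies $\partial_ju=G_j(x,u(x))$ for definable $C^1$ functions $G_j$ on $U\times\R$. Then $u$ is definable. In particular, the real exponential is definable.

From o-minimality \cite{vdD} we use the following facts. A non-empty definable set $O$ is a finite union of $C^2$ cells, has finitely many components, and satisfies $\dim\overline O=\dim O$ and $\dim(\overline O\setminus O)<\dim O$.

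\begin{lemma}\label{lem:orbits}
Let $G\subset GL_n(\R)$ be a definable subgroup.
\begin{enumerate}
\item $G$ is closed, and decreasing sequences of definable subgroups of $G$ are stationary.
\item For a continuous definable action of $G$ on a definable set, the orbits are locally closed and the maps $G\to Gy$ are open. Two orbits, each of which meets the closure of the other, are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ be an orbit. For dimension reasons, some point of $O$ lies outside the closure of $\overline O\setminus O$. By homogeneity every point does, so $O$ is locally closed. Applied to left translations, this shows that $G$ is locally closed, hence closed. Openness of the orbit maps follows from Baire's theorem. If an orbit $O_1\neq O$ meets $\overline O$, then $O_1\subset\overline O\setminus O$, so $\dim O_1<\dim O$. This proves the last claim. Finally, along a decreasing sequence of definable subgroups, the dimension stabilizes, and then so does the number of components.
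\end{proof}

The next lemma is the usual Mittag-Leffler argument.

\begin{lemma}\label{lem:ML}
Let $(I_k)$ be a tower of non-empty torsors under a tower of groups $(G_k)$. If for each $k$ the images of $G_l\to G_k$ stabilize as $l\to\infty$, then $\varprojlim I_k\neq\emptyset$.
\end{lemma}

\begin{proof}
The images of the $I_l$ in $I_k$ are nested cosets of the images of the $G_l$, so they stabilize too. The stable images form a tower of non-empty sets with surjective maps.
\end{proof}

\section{Poisson homeomorphisms are globally symplectic on the leaves}\label{sec:global}

In this section we describe the images of $L'$ under the maps approximating $\varphi^{-1}$, and deduce Theorem~\ref{thm:global}.

\subsection{Nearby leaves are graphs}

\begin{proposition}\label{prop:graphs}
Let $\varphi$ be a Poisson homeomorphism and $V\subset L$ a relatively compact open set. For large $i$, there are open embeddings $f_i\colon V\to L'$ and sections $s_i\colon V\to E$ such that:
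\begin{enumerate}
\item $f_i\to\varphi$ uniformly on $V$, and $s_i\to0$ in $C^\infty$ on compact subsets of $V$;
\item $s_i(V)$ is an open subset of a leaf of $E$ on each component of $V$, and $f_i^*\omega_{L'}=s_i^*\Omega$;
\item for every compact $K\subset V$, the map $f_i\circ p\colon s_i(V)\to L'$ extends near $s_i(K)$ to a Poisson diffeomorphism onto a neighborhood of $f_i(K)$ in $E'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta_i$ be Poisson embeddings converging to $\varphi^{-1}$, and let $W\subset L'$ be a relatively compact open set containing $\varphi(\overline V)$. Give $E$ the metric pulled back from $M$. For some $\delta>0$, the map $e$ sends the $\delta$-ball about any point of the compact set $\varphi^{-1}(\overline W)\subset L$ diffeomorphically onto the $\delta$-ball about its image. For large $i$ and $y\in W$, let $\tilde\theta_i(y)$ be the preimage of $\theta_i(y)$ in the ball about $\varphi^{-1}(y)$. Locally, $\tilde\theta_i$ is $\theta_i$ followed by a fixed local inverse of $e$. So $\tilde\theta_i\colon W\to E$ is smooth, and $\tilde\theta_i\to\varphi^{-1}$ uniformly.

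At $\tilde\theta_i(y)$ the rank of $\Pi$ is $\dim L'=\dim L$. By \eqref{eq:split}, $\Pi^{\mathrm v}$ vanishes there, and $d\tilde\theta_i$ is a symplectic isomorphism from $T_yL'$ onto the horizontal space. Hence $q_i=p\circ\tilde\theta_i\colon W\to L$ is a local diffeomorphism, and $q_i\to\varphi^{-1}$ uniformly.

We claim that, for large $i$, each $x\in\overline V$ has exactly one preimage under $q_i$. Cover $\overline V$ by finitely many compact sets $Q$ such that $\varphi(Q)$ lies in the interior of a closed coordinate ball $B\subset W$, with $\varphi^{-1}(B)$ inside a chart of $L$. For large $i$ and $x\in Q$, all preimages of $x$ lie in the interior of $B$, and
\[
\deg(q_i,B,x)=\deg(\varphi^{-1},B,x)=\pm1 .
\]
The Jacobian of $q_i$ has constant sign on $B$, so the claim follows.

Let $f_i$ be the inverse of $q_i$ over $V$, and put $s_i=\tilde\theta_i\circ f_i$. Item 2 is now clear, as is the uniform convergence of $f_i$ and $s_i$. Since $s_i$ is horizontal, it solves in a local trivialization a system $\partial_js=\Gamma_j(x,s)$. Here the $\Gamma_j$ do not depend on $i$, and $\Gamma_j(x,0)=0$. By induction, every derivative of $s_i$ is a fixed smooth function of $(x,s_i(x))$ which vanishes when the second argument does. This proves Item 1.

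Finally, $\theta_i\circ e'$ is a Poisson local diffeomorphism near $f_i(K)$ in $E'$. Its lift $\tilde\theta_i$ along the zero section is injective, and extends to a lift on a neighborhood of $f_i(K)$. This extension is a Poisson local diffeomorphism, and is injective on a smaller neighborhood by compactness. Its inverse is the map in Item 3.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

Let $U\subset L$ be open and relatively compact. Choose a domain $X$ with $\overline U$ in its interior, and apply Proposition~\ref{prop:graphs} with $V\supset X$. On $X$ we have
\[
\omega_i:=f_i^*\omega_{L'}=s_i^*\Omega\longrightarrow\omega_L .
\]
For large $i$, the map $f_i|_X$ is homotopic to $\varphi|_X$, so the class $[\omega_i]\in H^2(X;\R)$ does not depend on $i$. It converges to $[\omega_L]$, hence is equal to it. Therefore $\omega_i=\omega_L+d\alpha_i$ with $\alpha_i\to0$.

For large $i$, the forms $\omega_L+t\,d\alpha_i$ with $t\in[0,1]$ are symplectic. The vector fields $Z_i^t$ defined by $\iota_{Z_i^t}(\omega_L+t\,d\alpha_i)=-\alpha_i$ tend to zero. So their flow is defined on $U$ up to time one, and yields embeddings $m_i\colon U\to X$ that converge to the inclusion and satisfy $m_i^*\omega_i=\omega_L$. The maps $f_i\circ m_i\colon U\to L'$ are then symplectic open embeddings converging uniformly to $\varphi|_U$.

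A diagonal argument over an exhaustion of $L$ gives the first statement. If $L$ is compact, take $U=X=V=L$. The embeddings then have open and closed image, so they are onto $L'$. \qed

\section{Couplings and the transverse Poisson structure}\label{sec:couplings}

We now truncate the data of Section~\ref{ss:coupling} at finite order, and show that a Poisson homeomorphism makes the data of $L$ and of $L'$ degenerate to each other.

\subsection{Couplings}

By a \textbf{Poisson algebra} we mean a finite-dimensional real vector space with a commutative associative product (no unit is required) and a Lie bracket, related by the Leibniz rule. Its \textbf{center} is that of the Lie bracket.

\begin{definition}
A \textbf{coupling} over a manifold $X$ is a triple $\cT=(\cH,\nabla,F)$, where $\cH\to X$ is a bundle of Poisson algebras, $\nabla$ is a connection for which both operations are parallel, and $F\in\Omega^2(X;\cH)$ satisfies $R^\nabla=\ad_F$ and $d^\nabla F=0$. Its \textbf{shift} by $a\in\Omega^1(X;\cH)$ is the coupling
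\[
\cT^a=\big(\cH,\ \nabla+\ad_a,\ F+d^\nabla a+\tfrac12[a,a]\big).
\]
An \textbf{equivalence} $\cT\to\cT'$ is a pair $(g,a)$, with $g\colon\cH\to\cH'$ an isomorphism of bundles of Poisson algebras over the identity, such that
\[
g^*\cT':=(\cH,\ g^{-1}\nabla'g,\ g^{-1}F')=\cT^a .
\]
\end{definition}

One has $(\cT^a)^b=\cT^{a+b}$, and equivalences compose by $(g',a')(g,a)=(g'g,a+g^{-1}a')$. The first part of the next lemma is the homotopy invariance known for transitive Lie algebroids, see e.g.\ \cite{Mi}.

\begin{lemma}\label{lem:homotopy}
\begin{enumerate}
\item The pull-backs of a coupling by homotopic smooth maps are equivalent.
\item For $\xi\in\Gamma(\cH)$, put $a_\xi=\int_0^1e^{-t\ad_\xi}\nabla\xi\,dt$. Then $(e^{\ad_\xi},a_\xi)$ is a self-equivalence of $\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that couplings $\cT_t=(\cH,\nabla_t,F_t)$ satisfy
\begin{equation}\label{eq:path}
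\dot\nabla_t=\ad_{b_t},\qquad \dot F_t=d^{\nabla_t}b_t .
\end{equation}
Then $\cT_t=\cT_0^{a_t}$ with $a_t=\int_0^tb_s\,ds$, as one checks by differentiating.

For Item 1, pull the coupling back to $X\times[0,1]$, trivialize it in the $t$-direction by parallel transport, and write $F=F_t+dt\wedge b_t$. The $dt$-components of $R^\nabla=\ad_F$ and $d^\nabla F=0$ are the equations \eqref{eq:path}.

For Item 2, take $\cT_t=(e^{t\ad_\xi})^*\cT$ and $b_t=\nabla_t\xi=e^{-t\ad_\xi}\nabla\xi$. Then $\dot\nabla_t=\ad_{b_t}$ and $\dot F_t=[F_t,\xi]=d^{\nabla_t}b_t$.
\end{proof}

\subsection{The couplings of a leaf}

For $x\in L$, let $\fm_x$ be the ideal of germs of functions on $p^{-1}(x)$ vanishing at $x$. Since $\Pi^{\mathrm v}$ vanishes at $x$, the quotient $\fh^k_x=\fm_x/\fm_x^{k+1}$ is a Poisson algebra for each $k\geq1$. The Lie algebra $\fh^1_x$ is the isotropy Lie algebra.

These algebras form a bundle $\cH^k\to L$. The $Y_j$ induce a connection on it, and $\Omega-p^*\omega_L$ induces a $2$-form with values in it. By \eqref{eq:structure}, this is a coupling, which we denote by $\cT^k_L$. The $\cT_L^k$ form a tower under truncation. An equivalence of order $l$ truncates to one of order $k\leq l$, because it preserves the powers of $\fm_x$. A \textbf{formal equivalence} is a compatible sequence of equivalences. The equivalences of Lemma~\ref{lem:homotopy} are compatible with truncation.

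\begin{lemma}\label{lem:retraction}
Up to equivalence, $\cT_L^k$ does not depend on the retraction $p$.
\end{lemma}

\begin{proof}
Near $L$, two retractions $p_0,p_1$ are joined by a family $p_t$, $t\in\R$, obtained by geodesic interpolation in $L$. We take it independent of $t$ near $0$ and near $1$. Consider the leaf $L\times T^*\R$ of the Poisson manifold $E\times T^*\R$, with the retraction $(v,t,\tau)\mapsto(p_t(v),t,\tau)$. Its coupling restricts to that of $p_0$ at $(t,\tau)=(0,0)$, and to that of $p_1$ at $(1,0)$. Now apply Lemma~\ref{lem:homotopy}.
\end{proof}

\begin{lemma}\label{lem:realize}
A symplectic open embedding $\psi\colon U\to L'$ extends formally if the towers $\cT^k_L|_U$ and $\psi^*\cT^k_{L'}$ are formally equivalent.
\end{lemma}

\begin{proof}
Identify $U$ with $\psi(U)$, and let $(g^k,a^k)$ be a formal equivalence. The $g^k$ are given by pulling back functions by a formal fiberwise diffeomorphism from $E'$ to $E$. By Borel's lemma, this is the Taylor series along $U$ of a smooth fiber-preserving diffeomorphism $G$ between neighborhoods of $U$. Likewise, the $a^k$ are the jets of a form $a$ as in \eqref{eq:gauge}.

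The structures $G_*\Pi'$ and $\Pi^a$ have the same couplings of all orders, and the same symplectic form on $U$. By \eqref{eq:split}, they agree to infinite order along $U$. Compose $G^{-1}$ with an isomorphism from $\Pi$ to $\Pi^a$ fixing $U$.
\end{proof}

\subsection{Mutual degenerations}

\begin{definition}
Let $\cT,\cT'$ be couplings over a domain. We say that $\cT'$ \textbf{degenerates} to $\cT$ if there are couplings $\cT_i$ on the vector bundle underlying $\cT$, all equivalent to $\cT'$, whose products, brackets, connections and $2$-forms converge to those of $\cT$.
\end{definition}

This relation depends only on the two equivalence classes, and is preserved by pull-backs.

\begin{proposition}\label{prop:degenerate}
Let $\varphi$ be a Poisson homeomorphism, $X\subset L$ a domain, and $f\colon X\to L'$ a smooth map homotopic to $\varphi|_X$. For each $k$, the couplings $\cT^k_L|_X$ and $f^*\cT^k_{L'}$ degenerate to each other.
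\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:graphs} with $V\supset X$. Let $\Pi_i$ be the pull-back of $\Pi$ by the fiberwise translation $v\mapsto v+s_i(p(v))$. Near $X$, the zero section is a leaf of $\Pi_i$, and $\Pi_i\to\Pi$. So the couplings $\cT_i$ of order $k$ of $\Pi_i$ converge to $\cT^k_L|_X$. By Item 3 of that proposition and Lemma~\ref{lem:retraction}, $\cT_i$ is equivalent to $f_i^*\cT^k_{L'}$. For large $i$, this is equivalent to $f^*\cT^k_{L'}$ by Lemma~\ref{lem:homotopy}.

For the other direction, apply what we have just proved to $\varphi^{-1}$, a domain $X'\supset f(X)$, and a smooth map $f'\colon X'\to L$ homotopic to $\varphi^{-1}|_{X'}$. Then pull back by $f$, and note that $f'\circ f$ is homotopic to the inclusion of $X$.
\end{proof}

\begin{lemma}\label{lem:fibers}
If $\cT$ and $\cT'$ degenerate to each other, their fibers are isomorphic Poisson algebras. Moreover, the approximating couplings $\cT_i$ can be chosen with the same product and bracket as $\cT$.
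\end{lemma}

\begin{proof}
Isomorphism classes of Poisson algebras of dimension $n$ are orbits of $GL_n(\R)$ on pairs of bilinear operations. By Lemma~\ref{lem:orbits}, the two fibers lie in the same orbit, and this orbit is an embedded submanifold.

Let $\mu_i$ and $\mu$ denote the operations of $\cT_i$ and $\cT$. Choose a complement $\mathcal W$ of $\Der(\cH)$ in $\End(\cH)$. The map $w\mapsto e^w\cdot\mu$ is a diffeomorphism from a neighborhood of the zero section of $\mathcal W$ onto a neighborhood of $\mu$ in the bundle of operations isomorphic to $\mu$. So $\mu_i=e^{w_i}\cdot\mu$ with $w_i\to0$, and we replace $\cT_i$ by its pull-back under $e^{w_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transverse}]
Restricting to a neighborhood of $x$, we may assume that $\varphi$ is global. By Proposition~\ref{prop:degenerate} and Lemma~\ref{lem:fibers}, the set of isomorphisms $\fh^k_x\to\fh^k_{\varphi(x)}$ is non-empty for each $k$. It is a torsor under the algebraic group $\Aut(\fh_x^k)$. The images of the groups $\Aut(\fh_x^l)$ in $\Aut(\fh_x^k)$ are definable, so they stabilize by Lemma~\ref{lem:orbits}.

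Lemma~\ref{lem:ML} now gives compatible isomorphisms for all $k$, that is, a formal isomorphism of the transverse Poisson structures. The statement on $\Pi$ and $\Pi'$ follows from Weinstein's splitting theorem \cite{We}. The one on isotropy Lie algebras is the case $k=1$.
\end{proof}

\section{Rigidity of formal neighborhoods}\label{sec:formal}

This section is devoted to Theorem~\ref{thm:formal}. We single out a class of equivalences whose effect on the holonomy is definable, and use the hypothesis on $H^1$ to reduce to that class.

\subsection{Strict equivalences}\label{ss:algebra}

Let $\fh$ be a Poisson algebra with center $\fz$ and automorphism group $A$, which is a real algebraic group. Define $\fr_0$ and $\fh_0$ as in \eqref{eq:g0}. By Lie's theorem, $\fr_0$ is the common kernel of the imaginary parts of the weights of the radical. So it is a subspace, and it contains the nilradical.

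Derivations map the radical into the nilradical. It follows that $\fh_0$ is an $A$-invariant ideal, that it contains $\fz$ and the image of every derivation, and that $\fh_0=\mathfrak s\ltimes\fr_0$ for any Levi factor $\mathfrak s$ of $\fh$. Thus $\fh/\fh_0$ is abelian, the identity component $A^\circ$ acts trivially on it, and $A$ acts on it through a finite group.

\begin{lemma}\label{lem:N}
Let $N\subset A$ be the connected normal subgroup with Lie algebra $\ad(\fh_0)$.
\begin{enumerate}
\item $N$ is definable, and in particular closed.
\item There is a connected Lie group $\widehat N$ with Lie algebra $\fh_0$, on which $A$ acts by automorphisms, such that the kernel of $\Ad\colon\widehat N\to N$ is $\exp\fz\cong\fz$.
\item For the algebras $\fh^k=\fh_x^k$, with $\fg=\fh^1$, the ideal $\fh^k_0$ is the preimage of $\fg_0$. For $l\geq k$, truncation induces a surjection $\widehat N^l\to\widehat N^k$ with contractible kernel.
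\end{enumerate}
\end{lemma}

\begin{proof}
Write the simply connected group of $\fh_0$ as $R\rtimes\Sigma$, with $R$ integrating $\fr_0$ and $\Sigma$ integrating $\mathfrak s$. It acts on $\fh$ by $\Ad$, with image $N$. The linear semisimple group $\Ad(\Sigma)$ is the identity component of a real algebraic group, and has finite center. The group $\Ad(R)$ is a product of finitely many one-parameter groups with real spectrum, and these are definable. This proves Item 1.

Since $\fr_0$ is solvable with real spectrum, $\exp\colon\fr_0\to R$ is a diffeomorphism. Suppose that $\exp(\xi)s$ acts trivially on $\fh$, where $\xi\in\fr_0$ and $s\in\Sigma$. Looking at $\fh_0/\fr_0$, we see that $s$ is central in $\Sigma$. So $\Ad_s$ has finite order, and hence so has $e^{\ad_\xi}$. As $\ad_\xi$ has real spectrum, it must vanish. The kernel of $\Ad$ is therefore
\[
\exp\fz\times\Delta,\qquad\text{where}\quad\Delta=\{s\in\Sigma\mid\Ad_s=1\}.
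\]
The group $\Delta$ is discrete and central. Levi subgroups are conjugate, so $\Delta$ does not depend on $\Sigma$ and is $A$-invariant. Then $\widehat N=(R\rtimes\Sigma)/\Delta$ satisfies Item 2.

The kernel of $\fh^k\to\fg$ acts nilpotently on $\fh^k$. The filtration by powers of $\fm_x$ has the symmetric powers $S^j\fg$, $1\leq j\leq k$, as its quotients. So the radical of $\fh^k$ is the preimage of that of $\fg$, and an element has real spectrum on $\fh^k$ if and only if it has real spectrum on $\fg$. This gives the first claim of Item 3.

For the second, use a Levi factor of $\fh^l$ and its image in $\fh^k$. As a $\Sigma$-module, $\fh^k$ is $\bigoplus_{j\leq k}S^j\fg$, so $\Delta$ is the same at both orders. The kernel of $\widehat N^l\to\widehat N^k$ is thus that of $R^l\to R^k$, which is a simply connected nilpotent group.
\end{proof}

Let $\cT$ be a coupling over a domain $X$ with base point $x_0$, and put $\fh=\cH_{x_0}$. The bundle $\cH$ has structure group $A$. So there are associated bundles $\cH_0$, $\cZ$, $\cE=\cH/\cH_0$, $N(\cH)$ and $\widehat N(\cH)$, with fibers $\fh_0$, $\fz$, $\fh/\fh_0$, $N$ and $\widehat N$.

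The connection $\nabla$ is flat on $\cZ$ and on $\cE$. The flat structure of $\cE$ has finite monodromy and depends only on the algebra bundle $\cH$. For $\cT^k_L$, we have $\cE=\cE_L$ for all $k$, by Lemma~\ref{lem:N}. We denote the projection to $\cE$ by a bar. The form $\bar F$ is closed, and a shift by $a$ adds $d\bar a$ to it.

\begin{definition}
An equivalence $(g,a)$ is \textbf{strict} if $\bar a=0$. We say that $\cT'$ \textbf{strictly degenerates} to $\cT=(\cH,\nabla,F)$ if there are couplings $\cT_i=(\cH,\nabla_i,F_i)\to\cT$ on the same algebra bundle, all strictly equivalent to $\cT'$, with $\bar F_i=\bar F$.
\end{definition}

This relation depends only on the two strict equivalence classes.

\begin{lemma}\label{lem:inner}
For each section $u$ of $\widehat N(\cH)$, the pair $\iota(u)=(\Ad_u,u^{-1}\nabla u)$ is a strict self-equivalence of $\cT$. Conversely, let $g$ be an automorphism of $\cH$ such that $g(x_0)=1$ and $g^{-1}\nabla g-\nabla$ takes values in $\ad(\cH_0)$. Then $g=\Ad_u$ for some $u$ with $u(x_0)=1$.
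\end{lemma}

\begin{proof}
The map $\iota$ is multiplicative, and $\iota(\exp\xi)=(e^{\ad_\xi},a_\xi)$. Locally, $u$ is a product of exponentials, so the first claim follows from Lemma~\ref{lem:homotopy}.

For the second, use a parallel frame along a path starting at $x_0$. In this frame, $g^{-1}\dot g\in\ad(\fh_0)$. So $g$ is a section of $N(\cH)$. By Lemma~\ref{lem:N}, its pointwise lifts to $\widehat N(\cH)$ form an affine bundle, which has a section equal to $1$ at $x_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formal}}

We deduce the theorem from the following two statements, which are proved in the next two subsections.

\begin{proposition}\label{prop:finite}
Two couplings over a domain that strictly degenerate to each other are strictly equivalent.
\end{proposition}

\begin{proposition}\label{prop:infinite}
Let $(\cT^k)$ and $(\cT'^k)$ be towers over a domain, obtained from the towers of two leaves by pull-back and by compatible shifts. If $\cT^k$ and $\cT'^k$ are strictly equivalent for each $k$, then the towers are formally equivalent.
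\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Choose a domain $X\subset L$ containing $\overline U$. The space $H_1(X;\cE_L^*)$ is finite-dimensional, and $H_1(L;\cE_L^*)=0$ by hypothesis. So the former maps to zero in some larger domain $X_1$. Dually,
\begin{equation}\label{eq:restriction}
H^1(X_1;\cE_L)\longrightarrow H^1(X;\cE_L)\quad\text{is zero.}
\end{equation}
Let $f\colon X_1\to L'$ be smooth and homotopic to $\varphi|_{X_1}$. Put $\cT^k=\cT^k_L|_{X_1}$ and $\cT'^k=f^*\cT^k_{L'}$.

Fix a metric on $X_1$. Each class in $H^2(X_1;\cE)$ has a unique harmonic representative with absolute boundary conditions, and this is natural under isomorphisms of flat bundles. We shift the two towers, compatibly in $k$, so that $\bar F$ and $\bar F'$ are these representatives. To do so, lift the required $\cE$-valued $1$-form to one with values in fiberwise linear functions, and likewise for $\cE'$.

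Fix $k$ and drop it from the notation. By Proposition~\ref{prop:degenerate} and Lemma~\ref{lem:fibers}, there are couplings $\cT_i\to\cT$ on the algebra bundle $\cH$, with equivalences $(g_i,a_i)\colon\cT_i\to\cT'$. The induced isomorphisms of flat bundles $\bar g_i\colon\cE\to\cE'$ are determined by their values at one point. Hence they range over a finite set. The classes $[\bar F_i]=\bar g_i^{-1}[\bar F']$ therefore take finitely many values. They converge to $[\bar F]$, so they are eventually equal to it. After shifting $\cT_i$ by forms tending to zero, and adjusting $a_i$ accordingly, we may assume that $\bar F_i=\bar F$.

Now $\bar g_i^{-1}\bar F'=\bar F+d\bar a_i$. Both $\bar g_i^{-1}\bar F'$ and $\bar F$ are harmonic, so $d\bar a_i=0$. By \eqref{eq:restriction}, $\bar a_i=-d\bar\xi_i$ on $X$, for some section $\xi_i$ of $\cH|_X$. Precompose $(g_i,a_i)$ with the self-equivalence $(e^{\ad_{\xi_i}},a_{\xi_i})$ of $\cT_i$. Since $\bar a_{\xi_i}=d\bar\xi_i$, the result is strict. Thus $\cT'|_X$ strictly degenerates to $\cT|_X$.

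As $\cE'\cong\cE$, the same argument works in the opposite direction. By Propositions~\ref{prop:finite} and~\ref{prop:infinite}, the two towers are formally equivalent over $X$. If $\psi\colon U\to L'$ is homotopic to $\varphi|_U$, then Lemma~\ref{lem:homotopy} gives a formal equivalence between $f^*\cT^k_{L'}|_U$ and $\psi^*\cT^k_{L'}$. We conclude by Lemma~\ref{lem:realize}.
\end{proof}

\subsection{Equivalence at finite order}

Fix loops $\gamma_1,\dots,\gamma_m$ generating $\pi_1(X,x_0)$, and let $\rho_j\in A$ be the parallel transport of $\nabla$ along $\gamma_j$. For a closed form $c\in\Omega^2(X;\cZ)$, write $\cT+c=(\cH,\nabla,F+c)$. These are all the couplings with the same algebra bundle and connection as $\cT$.

\begin{lemma}\label{lem:extend}
Let $\cT_i=(\cH,\nabla_i,F_i)\to\cT$ satisfy $\bar F_i=\bar F$, and let $\rho_{i,j}$ be the parallel transport of $\nabla_i$ along $\gamma_j$. Suppose that $\sigma_i\to1$ in $A$ and that $\rho_{i,j}\sigma_i\rho_j^{-1}\in N\sigma_i$ for all $i,j$. Then, for large $i$,
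\[
g_i^*\cT_i=(\cT+c_i)^{a_i},
\]
for some automorphisms $g_i\to1$ of $\cH$ with $g_i(x_0)=\sigma_i$, forms $a_i\to0$ in $\Omega^1(X;\cH_0)$, and closed forms $c_i\to0$ in $\Omega^2(X;\cZ)$.
\end{lemma}

\begin{proof}
Transport an automorphism $g$ of a fiber along a path by $g\mapsto P_igP^{-1}$, where $P_i$ and $P$ are the parallel transports of $\nabla_i$ and $\nabla$. This defines a complete Ehresmann connection on the bundle $\Aut^\circ(\cH)$ with fiber $A^\circ$. It descends to the bundle of Lie groups $\Aut^\circ(\cH)/N(\cH)$.

Up to sign, its curvature at $g$ is $\ad_{F_i}g-g\ad_F=\ad_{F_i-gF}\,g$. The form $F_i-gF$ takes values in $\cH_0$, because $\bar F_i=\bar F$ and $A^\circ$ acts trivially on $\fh/\fh_0$. So the connection on the quotient is flat. By hypothesis, its holonomy fixes the class of $\sigma_i$, which therefore extends to a parallel section.

By continuous dependence of solutions of ordinary differential equations, these sections converge to the unit section. So they are exponentials of sections of $\Der(\cH)/\ad(\cH_0)$ tending to zero. Lift the latter to sections $w_i\to0$ of $\Der(\cH)$ with $w_i(x_0)=\log\sigma_i$, and put $g_i=e^{w_i}$.

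Since the class of $g_i$ is parallel, the form $g_i^{-1}\nabla_ig_i-\nabla$ takes values in $\ad(\cH_0)$. It tends to zero, so it equals $\ad_{a_i}$ with $a_i\to0$ in $\Omega^1(X;\cH_0)$. Then $(g_i^*\cT_i)^{-a_i}$ has connection $\nabla$ and converges to $\cT$. Hence it has the form $\cT+c_i$ with $c_i\to0$.
\end{proof}

\begin{lemma}\label{lem:affine}
There is a definable subgroup $S\subset A$, with a continuous definable affine action on $H^2(X;\cZ)$, such that:
\begin{enumerate}
\item $\cT+c$ and $\cT+c'$ are strictly equivalent if and only if $[c]$ and $[c']$ lie in the same orbit;
\item the stabilizer of $0$ consists of the values $g(x_0)$ of the strict self-equivalences $(g,a)$ of $\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the group of automorphisms $g$ of $\cH$ for which $g^{-1}\nabla g-\nabla$ takes values in $\ad(\cH_0)$. Each $g\in\mathcal G$ restricts to a parallel automorphism of $\cZ$, and satisfies $g^*\cT=(\cT+c)^a$ for some $a\in\Omega^1(X;\cH_0)$ and some closed central form $c$.

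The form $a$ is unique up to a central $1$-form $b$, and $\cT^b=\cT+d^\nabla b$. So $\beta(g)=[c]$ is well defined. Pull-back of couplings thus gives a right action of $\mathcal G$ on $H^2(X;\cZ)$, namely
\[
v\cdot g=g^{-1}v+\beta(g).
\]
Items 1 and 2 hold for this action, by the definition of strict equivalence. By Lemma~\ref{lem:inner}, an element with $g(x_0)=1$ is of the form $\Ad_u$, and so acts trivially. The action therefore factors through $S=\{g(x_0)\mid g\in\mathcal G\}$.

Adding an $\ad(\cH_0)$-valued form to $\nabla$ multiplies each $\rho_j$ by an element of $N$. Hence $S$ is contained in the definable group
\[
S_1=\{\sigma\in A\mid\rho_j\sigma\rho_j^{-1}\in N\sigma\text{ for all }j\}.
\]
Lemma~\ref{lem:extend}, applied with $\cT_i=\cT$, shows that $S$ is open in $S_1$ and that $\beta$ is continuous at $1\in S$. So $S$ is a union of components of $S_1$, and is definable.

The linear part of the action is a linear function of $\sigma^{-1}|_\fz$, so it is continuous and definable. The action is then given by a continuous, hence smooth, antihomomorphism from $S$ to the affine group. Differentiating $\beta(\sigma\tau)=\tau^{-1}\beta(\sigma)+\beta(\tau)$ at $\sigma=1$ gives
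\[
d\beta_\tau(Y\tau)=\tau^{-1}\,d\beta_1(Y)\qquad\text{for }Y\in T_1S .
\]
Thus $d\beta$ is definable. Applying Speissegger's theorem on each cell of a $C^2$ cell decomposition of $S$, we conclude that $\beta$ is definable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
\textbf{Step 1: the holonomy.} Identify the fibers of $\cT$ and $\cT'$ at $x_0$. The definable group
\[
\{(\sigma,\tau_1,\dots,\tau_m)\in A^{m+1}\mid\tau_j\in N\sigma\text{ for all }j\}
\]
acts on $A^m$ by $(\rho_j)\mapsto(\tau_j\rho_j\sigma^{-1})$. Strictly equivalent couplings have their tuples of parallel transports in the same orbit. So the orbits of $(\rho_j)$ and $(\rho'_j)$ each meet the closure of the other, and they coincide by Lemma~\ref{lem:orbits}.

Let $\cT_i\to\cT$ realize the strict degeneration of $\cT'$ to $\cT$. The tuples $(\rho_{i,j})_j$ lie in the orbit of $(\rho_j)$ and converge to $(\rho_j)$. As the orbit map is open, there are $\sigma_i\to1$ with $\rho_{i,j}\sigma_i\rho_j^{-1}\in N\sigma_i$. By Lemma~\ref{lem:extend}, $\cT'$ is strictly equivalent to $\cT+c_i$ for closed central forms $c_i\to0$.

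\smallskip
\textbf{Step 2: the central class.} Let $c$ be one of the $c_i$. By Lemma~\ref{lem:affine}, the $S$-orbit of $[c]$ contains all the $[c_i]$, so its closure contains $0$.

The couplings $\cT$ and $\cT+c$ strictly degenerate to each other. So we can repeat Step 1 with $\cT+c$ as the limit. We find that $\cT$ is strictly equivalent to $\cT+c+c_i'$, where $c_i'\to0$. Hence $[c]$ lies in the closure of the orbit of $0$. By Lemma~\ref{lem:orbits} the two orbits agree, and so $\cT$ is strictly equivalent to $\cT+c$ and to $\cT'$.
\end{proof}

\subsection{Passing to infinite order}

\begin{proof}[Proof of Proposition~\ref{prop:infinite}]
Let $\cS^k$ be the group of strict self-equivalences of $\cT^k$. Fix $k$, and let $\cS^{k,l}\subset\cS^k$ be the image of $\cS^l$, for $l\geq k$. By Lemma~\ref{lem:ML}, it suffices to show that the $\cS^{k,l}$ stabilize.

Define $\ev\colon\cS^k\to A^k$ by $\ev(g,a)=g(x_0)$. By Lemma~\ref{lem:affine}, $\ev(\cS^l)$ is definable. Hence so is its image $\ev(\cS^{k,l})$ in $A^k$, and these images stabilize by Lemma~\ref{lem:orbits}.

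By Lemma~\ref{lem:inner}, each element of $\ker\ev$ can be written as $\iota(u)\,(1,b)$, where $u(x_0)=1$ and $b$ is a closed $\cZ^k$-valued $1$-form. The two factors commute. The section $u$ is unique up to a factor $\exp\zeta$, where $\zeta\in\Gamma(\cZ^k)$ vanishes at $x_0$. Therefore the class of $b$ defines a homomorphism to a finite-dimensional vector space,
\[
\chi\colon\ker\ev\longrightarrow W^k:=H^1(X,x_0;\cZ^k).
\]
Its kernel consists of the elements $\iota(u)$ with $u(x_0)=1$. This kernel lies in every $\cS^{k,l}$, since Item 3 of Lemma~\ref{lem:N} allows us to lift $u$ to order $l$. It remains to show that the decreasing groups $\chi(\cS^{k,l}\cap\ker\ev)$ stabilize. We prove that they are linear subspaces.

Let $\mathcal K\subset\cS^l$ be the preimage of $\ker\ev\subset\cS^k$, and let $J=\ev(\mathcal K)\subset A^l$. This is a definable subgroup of the kernel of $A^l\to A^k$, which is unipotent. A closed subgroup of a unipotent group with finitely many components is connected, so $J$ is connected. Truncation followed by $\chi$ maps $\mathcal K\cap\ker\ev$ onto the image $W$ of the linear map $W^l\to W^k$. It therefore induces a homomorphism $J\to W^k/W$. If this is continuous, its image is a linear subspace, and we are done.

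So let $\sigma_i\to1$ in $J$. Lemma~\ref{lem:extend} gives $g_i^*\cT^l=(\cT^l+c_i)^{a_i}$, with $g_i(x_0)=\sigma_i$ and $(g_i,a_i,c_i)\to(1,0,0)$. Since $\sigma_i$ fixes $0\in H^2(X;\cZ^l)$, the form $c_i$ is exact. Adding a small central primitive of $c_i$ to $a_i$, we obtain elements $(g_i,a_i)\in\mathcal K$ tending to $(1,0)$.

The truncation of $g_i$ is a section of $N^k(\cH^k)$ tending to $1$. As $N^k$ is closed, this truncation equals $e^{\ad_{\xi_i}}$ for sections $\xi_i\to0$ of $\cH^k_0$ with $\xi_i(x_0)=0$. The corresponding values of $\chi$ thus tend to $0$, which proves continuity.
\end{proof}

\begin{remark}\label{rem:Mautner}
Proposition~\ref{prop:finite} is false without the word ``strictly''. Let $\fh=\R\ltimes\mathbb C^2$ have zero product, with $1\in\R$ acting by $\operatorname{diag}(i,i\sqrt2)$. The inner automorphisms meet the diagonal torus in a dense proper subgroup. Over the circle, consider a coupling whose holonomy is an element of this torus that is not inner. It degenerates to the trivial coupling, and conversely, but the two are not equivalent. We do not know whether such a pair can arise from a Poisson homeomorphism.
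\end{remark}

\section{Non-rigidity of germs}\label{sec:example}

In this last section we prove Theorem~\ref{thm:sharp}. We conjugate a circle action by a homeomorphism that commutes with finer and finer rotations, in the spirit of Anosov and Katok \cite{AK}.

\subsection{A continuous circle action}

Use coordinates $(\theta,r)$ on $T^2=(\R/\mathbb Z)^2$, and put $t=-\log r$ for $0<r<1$. For $n\geq1$, the intervals
\[
I_n=\{\tfrac34\,4^n<t<\tfrac52\,4^n\}
\]
of the $r$-circle have disjoint closures and shrink to $r=0$. Choose a vector field supported in $I_n$ and equal to $\partial_t$ for $4^n\leq t\leq2\cdot4^n+1$. Let $\phi_n^s$ be its flow. Define
\[
h(\theta,r)=\big(\theta,\ \phi_n^{4^n\sin^2(2^n\pi\theta)}(r)\big)\qquad\text{for }r\in I_n,
\]
and let $h$ be the identity elsewhere. Then $h$ is a homeomorphism of $T^2$, and a diffeomorphism away from $\{r=0\}$.

Let $R_a(\theta,r)=(\theta+a,r)$ and $\tau_a=hR_ah^{-1}$. The map $a\mapsto\tau_a$ is continuous for the uniform topology. If $a$ is a dyadic rational, $h$ commutes with $R_a$ near $\{r=0\}$, so $\tau_a$ is a diffeomorphism.

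Let $\kappa_n(r)\geq0$ be smooth and positive exactly when $4^n<t<4^n+1$. Each function $\kappa_n\circ h^{-1}$ is smooth on $T^2$. So $\kappa=\sum\varepsilon_n\,\kappa_n\circ h^{-1}$ is smooth if the $\varepsilon_n>0$ decrease fast enough. It is invariant under every $\tau_a$, and $\{\kappa>0\}$ is the disjoint union of the open bands
\[
B_n=\{\ell_n(\theta)<t<\ell_n(\theta)+1\},\qquad\ell_n(\theta)=4^n\big(1+\sin^2(2^n\pi\theta)\big).
\]

\begin{lemma}\label{lem:bands}
Let $x=(w,0,0)$ and $y=(w',\frac13,0)$ be points of $S^2\times T^2$. No bi-Lipschitz homeomorphism $\Phi$ between neighborhoods of $x$ and $y$ satisfies both $\Phi(x)=y$ and $\{\kappa\circ\Phi>0\}=\{\kappa>0\}$ near $x$.
\end{lemma}

\begin{proof}
We have $|\ell_n'|\leq\pi8^n$, so $\ell_n$ varies by less than $1$ over distances at most $e^{-4^n}$. Consequently, for every $\theta_0$,
\begin{equation}\label{eq:distance}
e^{-\ell_n(\theta_0)-2}\leq d\big((\theta_0,0),B_n\big)\leq e^{-\ell_n(\theta_0)} .
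\end{equation}
Suppose that $\Phi$ exists, with bi-Lipschitz constant $C$. For large $n$, let $x_n\in S^2\times B_n$ be the point above $x$ with $t=\ell_n(0)+\frac12$. Its image lies in some $S^2\times B_m$, and $m=m(n)\to\infty$. Since $d(y,\Phi(x_n))\leq Ce^{-\ell_n(0)}$, the estimate \eqref{eq:distance} gives
\[
\ell_n(0)\leq\ell_m(\tfrac13)+2+\log C .
\]
Now join $\Phi(x_n)$ to a point above $y$, by moving the first two coordinates to $(w',\frac13)$ along shortest paths while keeping $t-\ell_m(\theta)$ constant. This path lies in $S^2\times B_m$, and it stays close to $y$ for large $n$. Its preimage is connected, so it lies in $S^2\times B_n$. The endpoint of the path is within $e^{-\ell_m(1/3)}$ of $y$. Using \eqref{eq:distance} again, we get
\[
\ell_m(\tfrac13)\leq\ell_n(0)+2+\log C .
\]
So $\ell_n(0)-\ell_m(\frac13)=4^n-\frac74\,4^m$ is bounded. This is impossible, because its absolute value is at least $\frac9{16}\,4^n$ for all $m$.
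\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $\Pi_0$ be the Poisson structure on $S^2\times T^2$ dual to an area form on $S^2$. The function $\kappa$ is a Casimir of $\Pi_0$, so
\[
\Pi_1=\kappa\,\Pi_0\qquad\text{and}\qquad\Pi_2=(1+\kappa)^{-1}\Pi_0
\]
are Poisson structures. For dyadic $a$, the diffeomorphism $\mathrm{Id}\times\tau_a$ preserves both. Letting $a\to\frac13$, we obtain the homeomorphism $\varphi=\mathrm{Id}\times\tau_{1/3}$. It sends $x=(w,0,0)$ to $(w,\frac13,0)$.

A germ preserving $\Pi_1$ preserves the set $\{\Pi_1\neq0\}=\{\kappa>0\}$. A germ along $L$ that preserves $\Pi_2$ and sends $L$ to $\varphi(L)$ maps nearby spherical leaves onto leaves of the same area, so it preserves $\kappa$. Both possibilities are excluded by Lemma~\ref{lem:bands}. \qed

\begin{thebibliography}{CFM}

\bibitem[AK]{AK} D.~V. Anosov and A.~B. Katok. New examples in smooth ergodic theory. Ergodic diffeomorphisms. \emph{Trudy Moskov. Mat. Ob\v{s}\v{c}.} 23 (1970), 3--36.

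\bibitem[BO]{BO} L. Buhovsky and E. Opshtein. Some quantitative results in $C^0$ symplectic geometry. \emph{Invent. Math.} 205 (2016), 1--56.

\bibitem[CG]{CG} R. Cardona and F. Gironella. $C^0$-Poisson geometry, coisotropic submanifolds, and clean intersection points. arXiv:2602.20388.

\bibitem[CFM]{CFM} M. Crainic, R.~L. Fernandes and I. M\u{a}rcu\c{t}. \emph{Lectures on Poisson Geometry}. Graduate Studies in Mathematics 217, AMS, 2021.

\bibitem[vdD]{vdD} L. van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem[FLG]{FLG} S.-R. Fischer and C. Laurent-Gengoux. A classification of neighborhoods around leaves of a singular foliation. arXiv:2401.05966.

\bibitem[Jo]{Jo} D. Joksimovi\'c. $C^0$-rigidity of Poisson diffeomorphisms. arXiv:2302.05559.

\bibitem[Mac]{Mac} K.~C.~H. Mackenzie. \emph{General Theory of Lie Groupoids and Lie Algebroids}. Cambridge University Press, 2005.

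\bibitem[Mar]{Mar} I. M\u{a}rcu\c{t}. Formal equivalence of Poisson structures around Poisson submanifolds. \emph{Pacific J. Math.} 255 (2012), 439--461.

\bibitem[Mi]{Mi} A.~S. Mishchenko. Transitive Lie algebroids -- categorical point of view. arXiv:1006.4839.

\bibitem[Sp]{Sp} P. Speissegger. The Pfaffian closure of an o-minimal structure. \emph{J. Reine Angew. Math.} 508 (1999), 189--211.

\bibitem[Vo]{Vo} Yu. Vorobjev. Coupling tensors and Poisson geometry near a single symplectic leaf. In \emph{Lie Algebroids and Related Topics in Differential Geometry}, Banach Center Publ. 54 (2001), 249--274. arXiv:math/0008162.

\bibitem[We]{We} A. Weinstein. The local structure of Poisson manifolds. \emph{J. Differential Geom.} 18 (1983), 523--557.

\end{thebibliography}

\end{document}
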